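# Optimal Cheeger inequalities at the top of the normalized Hodge spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viganò, Birdal, Schaub and Barahona bound the upper spectral gap of the normalized Hodge Laplacian by an up- and a down-Cheeger constant. We improve both sides of their inequality and construct simplicial complexes showing that the improvements are optimal. The new lower bound couples the two constants, and can exceed the best possible bound in either constant alone. In every dimension we determine the closure of the set of possible pairs (up-Cheeger constant, spectral gap).

## 1. Setting and previous results

Fix $k\ge1$ and put $n=k+1$. Let $S$ be a finite set of at least two oriented $k$-simplices, called *cells*, with weights $w_\sigma>0$. Let $R$ be the set of their $(k-1)$-faces, called *ridges*, each with a fixed orientation. Put $\mu_\rho=\sum_{\sigma\supset\rho}w_\sigma$. We assume that $S$ is connected through ridges.

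In [1], $R$ and $S$ are corresponding up- and down-components, and $w,\mu$ are given by the leaf-path function. For a pure $k$-dimensional complex this means $w\equiv1$.

For $f:R\to\mathbb R$ and $F:S\to\mathbb R$, write
$$f^\sigma_\rho=[\sigma:\rho]f_\rho,\quad F^\rho_\sigma=[\sigma:\rho]F_\sigma,\quad \|f\|^2=\sum\mu_\rho f_\rho^2,\quad \|F\|^2=\sum w_\sigma F_\sigma^2.$$
The Rayleigh quotient of the normalized up-Laplacian is
$$\operatorname{Ray}(f)=\frac{\sum_\sigma w_\sigma(\sum_{\rho\subset\sigma}f^\sigma_\rho)^2}{n\|f\|^2}
=1-\frac{\sum_\sigma w_\sigma\sum_{\{\rho,\rho'\}}(f^\sigma_\rho-f^\sigma_{\rho'})^2}{n\|f\|^2}.\tag{1}$$
The gap is $\gamma=1-\max\operatorname{Ray}=1-\lambda_{\max}(\Delta^{\rm up}_{k-1})=1-\lambda_{\max}(\Delta_k^{\rm down})$. Define
$$\operatorname{Up}(f)=\sum_\sigma w_\sigma\sum_{\{\rho,\rho'\}}|f^\sigma_\rho-f^\sigma_{\rho'}|,\qquad
\operatorname{Dn}(F)=\sum_\rho\sum_{\{\sigma,\sigma'\}}\frac{w_\sigma w_{\sigma'}}{\mu_\rho}|F^\rho_\sigma-F^\rho_{\sigma'}|.$$
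Inner sums run over unordered pairs of ridges of $\sigma$, or of cells containing $\rho$. The constants of [1] are
$$h^\uparrow=\min_g\frac{\operatorname{Up}(g)}{\|g\|^2},\qquad h^\downarrow=\min_G\frac{\operatorname{Dn}(G)}{\|G\|^2},\qquad d=\max_\sigma\sum_{\rho\subset\sigma}\Big(1-\frac{w_\sigma}{\mu_\rho}\Big),$$
where $g,G$ range over nonzero functions with values in $\{0,\pm1\}$. Choosing random signs shows that $h^\uparrow\le k/2$ and $h^\downarrow\le d/2<n/2$.

The *unsigned* (quotient) version replaces every $[\sigma:\rho]$ by $1$. Its gap $\underline\gamma$ uses the second largest eigenvalue. Its constants $\underline h^\uparrow,\underline h^\downarrow$ use indicators of nonempty sets of at most half the total weight.

**The best previous bound** that I know is the main theorem of [1]. With $a=h^\uparrow$ and $b=h^\downarrow$, it states
$$\max\Big\{\frac{a^2}{2kn},\frac{b^2}{2dn}\Big\}\le\gamma\le\frac{2\min\{a,b\}}n,\tag{2}$$
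and the same holds in the unsigned version.

This builds on Trevisan [2] and Bauer–Jost [3] for graphs, Atay–Liu [4] for signed graphs, and Jost–Zhang [5] for up-Laplacians. The unsigned bound $a^2/(2kn)$ is Mulas's inequality for uniform hypergraphs [6]; see [7, 8] for related hypergraph results. The classical square-root refinement [9] replaces $a^2/(2kn)$ by $(k-\sqrt{k^2-a^2})/n$, and similarly for $b$. It does not change the leading constants.

## 2. New results

For $1\le i\le n$ let $I_i=((i-1)/n,i/n]$ and $c_i=n+1-2i$. On $(0,1]$ define
$$z_0=c_i\ \text{ on }I_i,\qquad z_1(t)=n(1-2t),\qquad z_\theta=(1-\theta)z_0+\theta z_1.$$
On $I_i$, the function $z_\theta$ decreases linearly from $c_i+\theta$ to $c_i-\theta$. For $a,b\ge0$ put $h_\theta=(1-\theta)a+\theta b$ and
$$\boxed{\ \Psi_k(a,b)=1-\inf_{0\le\theta\le1,\ s>k+\theta}\ (s-h_\theta)\int_0^1\frac{dt}{s-z_\theta(t)}\ }$$
The quadratic part of $\Psi_k$ turns out to be
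$$\Phi_k(a,b)=\max_{0\le\theta\le1}\frac{3h_\theta^2}{4(n^2-1+\theta^2)}
=\frac34\begin{cases}\dfrac{a^2}{n^2-1},&b\le a,\\[2mm]
\dfrac{a^2}{n^2-1}+(b-a)^2,&a\le b\le\frac{n^2}{n^2-1}a,\\[2mm]
\dfrac{b^2}{n^2},&b\ge\frac{n^2}{n^2-1}a.\end{cases}$$

**Theorem 1.** With $a=h^\uparrow$ and $b=h^\downarrow$,
$$\gamma\ge\Psi_k(a,b)\ge\Phi_k(a,b),\tag{A}$$
$$\gamma\ge\max\Big\{\frac{b^2}{2dn},\frac{3b^2}{4d(2n-d)}\Big\},\tag{B}$$
$$\gamma\le\min\Big\{\frac{2a}n,\frac{2b}n,\frac{2kb}{n(n-2b)}\Big\}.\tag{C}$$
In the unsigned version, (B) and (C) hold, with the last term of (C) omitted if $b\ge n/2$. Also $\underline\gamma\ge\max\{\Psi_k(\underline h^\uparrow,0),\Psi_k(0,\underline h^\downarrow)\}$.

This improves (2) in four ways.

- The up-term is multiplied by at least $\frac{3(k+1)}{2(k+2)}$, which exceeds $1$ for all $k\ge2$.
- The down-term is strictly improved when $d>n/2$.
- In the interior of the middle range of $\Phi_k$, the joint bound exceeds both one-variable bounds $\Phi_k(a,0)$ and $\Phi_k(0,b)$.
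- The upper bound in $b$ is strictly improved for $0<b<1/2$. For the triangle graph, (C) gives the exact gap $1/4$, while (2) gives $1/3$.

The proof works for all weighted $n$-uniform hypergraphs with signed incidences. In particular, it replaces Mulas's bound $h^2/(2(n-1))$ for the gap $n\underline\gamma$ by $3nh^2/(4(n^2-1))$.

In the next two theorems, a *complex* is finite, pure, $k$-dimensional and connected through ridges, with $w\equiv1$. Put
$$\kappa_k=\frac{k(k+2)(k+10)}{2k^2+31k+150}.$$
For $k\ge2$ we have $\max\{k/5,\ k/2-2\}\le\kappa_k<k/2$.

**Theorem 2 (the lower bound is optimal).** Let $(a,b)\ne(0,0)$ be nonnegative and let $\varepsilon>0$. There is a complex with
$$h^\uparrow\ge a-\varepsilon,\qquad h^\downarrow\ge b-\varepsilon,\qquad\gamma\le\Psi_k(a,b)+\varepsilon$$
in each of these cases:

1. $k\ge1$ and $b\le a\le k/2$;
2. $k\ge2$, $a=0$ and $b\le k/2$;
3. $k\ge2$ and $a,b\le\kappa_k$.

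For $k=1$ and all small $a,b$, the same holds with a further loss of $O(\max\{a,b\}^2)$ in $h^\downarrow$. If in addition $a,b\le1/2$, these complexes also satisfy the corresponding unsigned inequalities.

We show below that $\Psi_k=\Phi_k+O(\Phi_k^2)$ near the origin. Hence, for every $k\ge1$ and every direction $(a,b)$,
$$\inf\{\gamma:h^\uparrow\ge ta,\ h^\downarrow\ge tb\}=(1+o(1))\,t^2\,\Phi_k(a,b)\qquad(t\to0).$$

**Theorem 3 (the upper bound is optimal).** For $0<a<k/2$ there are complexes with $(h^\uparrow,\gamma)\to(a,2a/n)$. For $0<b\le\min\{1/2,n/6\}$ there are complexes with $(h^\downarrow,\gamma)\to\big(b,\frac{2kb}{n(n-2b)}\big)$.

**Corollary 4.** For every $k\ge1$, the closure of the set of all pairs $(h^\uparrow,\gamma)$ is exactly
$$\{(a,\gamma):0\le a\le k/2,\ \ \Psi_k(a,0)\le\gamma\le2a/n\}.$$

I do not claim that (B) is optimal for fixed $d$, or that $\Psi_k$ is exactly optimal outside the ranges of Theorem 2. For $k=1$, the special case $\Psi_1(a,0)=(1-\sqrt{1-a^2})/2$ is the classical graph bound.

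## 3. Two lemmas in one variable

A *profile* is a bounded positive measurable function $x$ on $(0,1]$ with $\int x^2=1$. Put $L(t)=\int_0^tx^2$ and $\gamma(x)=1-(\int x)^2$. Summation and integration by parts give
$$a(x):=\int z_0x^2=2\sum_{j=1}^kL(j/n)-k,\qquad b(x):=\int z_1x^2=n\Big(2\int L-1\Big).\tag{3}$$

The first lemma is a nonlinear relative of the classical bound on Gini's mean difference by the standard deviation [10].

**Lemma 5.** Split $(0,1]$ into consecutive intervals, with lengths $q_j$ and $x^2$-masses $p_j$. Put
$$r_j=\frac{p_j+q_j}2,\qquad \mathcal G_0=\sum_{j<l}(p_jq_l-p_lq_j),\qquad \mathcal G_1=\frac{b(x)}n.$$
Then, for $0\le\theta\le1$,
$$\big((1-\theta)\mathcal G_0+\theta\mathcal G_1\big)^2\le\tfrac43\,\gamma(x)\Big(1-(1-\theta^2)\sum r_j^3\Big).$$
In particular, if $a(x)\ge a\ge0$ and $b(x)\ge b\ge0$, then $\gamma(x)\ge\Phi_k(a,b)$.

*Proof.* Let $r=(1+x^2)/2$ and $U(t)=\int\operatorname{sgn}(t'-t)\,r(t')\,dt'$. Under the probability measure $r\,dt$, the variable $U$ is uniform on $[-1,1]$. Let $\bar U$ be its conditional mean on the intervals. On interval $j$ it equals $\sum_l\operatorname{sgn}(l-j)r_l$. Antisymmetry of $\operatorname{sgn}$ gives
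$$\int(x^2-1)U=\mathcal G_1,\qquad\int(x^2-1)\bar U=\mathcal G_0.$$
On interval $j$, $U$ is uniform on a segment of length $2r_j$. Thus $\int(U-\bar U)^2r=\frac13\sum r_j^3$, and orthogonality gives
$$\int\big((1-\theta)\bar U+\theta U\big)^2r=\tfrac13\Big(1-(1-\theta^2)\sum r_j^3\Big).$$
Also $\int(x^2-1)^2/r=4-4\int x^2/r\le4\gamma(x)$, since $(\int x)^2\le\int x^2/r$. Cauchy–Schwarz now gives the inequality.

For the last statement use the intervals $I_i$. Then $\mathcal G_0=a(x)/n$ and $\sum r_j^3\ge n^{-2}$. ∎

**Lemma 6.** Let $0\le a<k$, $0\le b<n$ and $(a,b)\ne(0,0)$. The infimum defining $\Psi_k(a,b)$ is attained at some $(\theta,s)$. The profile $x$ proportional to $1/(s-z_\theta)$ satisfies
$$\gamma(x)=\Psi_k(a,b),\qquad a(x)\ge a,\qquad b(x)\ge b.$$
Moreover, $a(x)=a$ if $\theta<1$, and $b(x)=b$ if $\theta>0$. With $v_\theta=\int z_\theta^2=(n^2-1+\theta^2)/3$, we have
$$\max\{a,b\}\ge\frac{2sv_0}{s^2+v_0}.\tag{4}$$

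*Proof.* Write $m_j=\int(s-z_\theta)^{-j}$ and $H=(s-h_\theta)m_1$.

As $\delta=s-k-\theta\to0$, the factor $s-h_\theta$ stays bounded away from zero, while $m_1\ge\frac1n\int_0^1\frac{du}{\delta+2u}\to\infty$. As $s\to\infty$, we have $H=1-h_\theta/s+O(s^{-2})$ uniformly in $\theta$. So $H$ takes values below $1$ and attains its minimum.

At the minimum, $\partial_sH=0$ gives $m_1=(s-h_\theta)m_2$. For $x=m_2^{-1/2}/(s-z_\theta)$ it follows that
$$\Big(\int x\Big)^2=\frac{m_1^2}{m_2}=H,\qquad\int z_\theta x^2=s-\frac{m_1}{m_2}=h_\theta.$$
Put $\delta_a=a(x)-a$ and $\delta_b=b(x)-b$. Then $(1-\theta)\delta_a+\theta\delta_b=0$ and $\partial_\theta H=m_1(\delta_b-\delta_a)$. This derivative is zero if $0<\theta<1$, nonnegative if $\theta=0$, and nonpositive if $\theta=1$. The claims about $a(x)$ and $b(x)$ follow.

The distribution of $z_\theta$ is symmetric. Symmetrizing both integrals in $h_\theta=\int z_\theta(s-z_\theta)^{-2}/m_2$ gives $h_\theta=2s\bar v/(s^2+\bar v)$, where $\bar v$ is the mean of $z_\theta^2$ with weight $(s^2-z_\theta^2)^{-2}$. This weight increases with $z_\theta^2$, so $\bar v\ge v_\theta\ge v_0$. This proves (4). ∎

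The two lemmas give $\Psi_k\ge\Phi_k$ for $a<k$ and $b<n$. At the origin both functions vanish.

For a reverse estimate, symmetry and Jensen's inequality give $m_1=\int s/(s^2-z_\theta^2)\ge s/(s^2-v_\theta)$. When $h_\theta^2\le v_\theta$, a discriminant computation gives
$$\frac{s(s-h_\theta)}{s^2-v_\theta}\ge\tfrac12\Big(1+\sqrt{1-h_\theta^2/v_\theta}\Big).$$
Therefore
$$\Phi_k\le\Psi_k\le\tfrac12\big(1-\sqrt{1-4\Phi_k}\big)\qquad\text{near the origin.}$$

## 4. Proof of Theorem 1

### 4.1 Reduction to nonnegative functions

Consider an unsigned weighted $n$-uniform hypergraph. We still call its vertices ridges and its hyperedges cells. For nonzero $f,F\ge0$, define probability measures on the incidences $\rho\subset\sigma$ by
$$P(\rho,\sigma)=\frac{w_\sigma f_\rho^2}{\|f\|^2},\qquad Q(\rho,\sigma)=\frac{w_\sigma F_\sigma^2}{n\|F\|^2}.$$
Put
$$A=\frac{\operatorname{Up}(f^2)}{\|f\|^2},\qquad B=\frac{\operatorname{Dn}(F^2)}{\|F\|^2},\qquad C=\sum\sqrt{PQ}.$$
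In §§4.2–4.3 we prove
$$1-C^2\ge\Psi_k(A,B),\qquad 1-C^2\ge\max\Big\{\frac{B^2}{2dn},\frac{3B^2}{4d(2n-d)}\Big\}.\tag{5}$$
We first deduce the lower bounds from (5), using that $\Psi_k$ is nondecreasing in each variable.

*Signed case.* Take any $f$ with $\operatorname{Ray}(f)>0$ and put $F_\sigma=\frac1n\sum_\rho f^\sigma_\rho$. Form the unsigned double cover, in which the cell $(\sigma,\epsilon)$ contains the ridges $(\rho,\epsilon[\sigma:\rho])$, for $\epsilon=\pm1$. It has the same $d$.

On the cover use the functions $(\epsilon f_\rho)_+$ and $(\epsilon F_\sigma)_+$. They have norms $\|f\|$ and $\|F\|$, so
$$C=\frac{\sum w_\sigma(f^\sigma_\rho F_\sigma)_+}{\sqrt n\,\|f\|\|F\|}\ge\frac{\sqrt n\,\|F\|}{\|f\|}=\sqrt{\operatorname{Ray}(f)}.$$
With $g_t=\operatorname{sgn}(f)\mathbf 1_{f^2>t}$, the coarea formula gives
$$A\|f\|^2=\operatorname{Up}(f|f|)=\int_0^\infty\operatorname{Up}(g_t)\,dt\ge h^\uparrow\|f\|^2.\tag{6}$$
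Likewise $B\ge h^\downarrow$. Taking $f$ to be a top eigenfunction gives (A) and (B).

*Unsigned case.* Let $\lambda=1-\underline\gamma$. If $\lambda=0$, the bounds are immediate from $\underline h^\uparrow\le k$ and $\underline h^\downarrow\le d<n$.

Otherwise take a mean-zero singular pair $f,F$. Averaging $f$ over the ridges of a cell gives $\sqrt\lambda F$, and averaging $F$ with weights $w$ over the cells at a ridge gives $\sqrt\lambda f$. Hence $\sum_{\rho\subset\sigma} w_\sigma(f_\rho)_+(F_\sigma)_+$ is at least both $\sqrt\lambda\|f_+\|^2$ and $\sqrt\lambda\, n\|F_+\|^2$.

So $(f_+,F_+)$ has $C\ge\sqrt\lambda$, and so does $(f_-,F_-)$. One of $f_\pm$ has support of at most half the weight, so by coarea one pair has $A\ge\underline h^\uparrow$. Similarly one pair has $B\ge\underline h^\downarrow$. Apply (5) to these pairs.

### 4.2 The first inequality of (5)

We must show $C^2\le(s-(1-\theta)A-\theta B)\int(s-z_\theta)^{-1}$ for each admissible $(\theta,s)$. By continuity, here and in §4.3, we may assume $f,F>0$.

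Lay out the incidences on $(0,1]$ as intervals of length $Q$, in decreasing order of $P/Q$. Let $x=\sqrt{P/Q}$ on each interval. Then $x$ is a profile and $\int x=C$. Because of the ordering, every function $\varphi$ from the incidences to $[0,1]$ satisfies the Neyman–Pearson inequality
$$P(\varphi)\le L(Q(\varphi)).\tag{7}$$

**We have $A\le a(x)$.** Number the ridges of each cell in decreasing order of $f$. Let $p_i$ be the $P$-mass of the incidences numbered $i$. Their $Q$-mass is $1/n$. By (7) and (3),
$$A=\sum_ic_ip_i=2\sum_{j=1}^k(p_1+\dots+p_j)-k\le a(x).$$

**We have $B\le b(x)$.** For each ridge $\rho$, lay out its cells on $(0,1]$ as intervals of length $w_\sigma/\mu_\rho$, in increasing order of $F$. Let $\operatorname{mid}(\rho,\sigma)$ be the midpoint of the interval of $\sigma$. Let $\varphi_u(\rho,\sigma)$ be the fraction of that interval lying in $(0,u]$.

Then $P(\varphi_u)=u$, so $Q(\varphi_u)\ge L^{-1}(u)$ by (7). Also $\int_0^1\varphi_u\,du=1-\operatorname{mid}$. Expanding the absolute values in $B$ gives
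$$\frac Bn=Q(2\operatorname{mid}-1)=1-2\int_0^1Q(\varphi_u)\,du\le1-2\int L^{-1}=2\int L-1=\frac{b(x)}n.$$

Thus the same profile controls both constants, and $\int z_\theta x^2\ge(1-\theta)A+\theta B$. Cauchy–Schwarz finishes the proof:
$$C^2=\Big(\int x\Big)^2\le\int(s-z_\theta)x^2\cdot\int\frac1{s-z_\theta}.$$

### 4.3 The second inequality of (5)

The function $T(D)=\min\{3D/2,\ 2D-D^2\}$ is concave and nondecreasing on $[0,1]$. Every probability vector $r$ satisfies
$$1-\sum r_j^3\le T\Big(1-\sum r_j^2\Big).$$
Indeed, if three independent samples are not all equal, then at least two of the three pairs differ. This gives the first term of $T$. The second follows from $\sum r_j^3\ge(\sum r_j^2)^2$.

Write $P_\rho,Q_\rho$ for the marginals on ridges. At a ridge $\rho$, put $q_\sigma=w_\sigma/\mu_\rho$ and $p_\sigma=Q(\rho,\sigma)/Q_\rho$, and define
$$\mathcal G_\rho=\sum_{\{\sigma,\sigma'\}}|p_\sigma q_{\sigma'}-p_{\sigma'}q_\sigma|,\qquad\gamma_\rho=1-\Big(\sum\sqrt{p_\sigma q_\sigma}\Big)^2,\qquad D_\rho=1-\sum p_\sigma q_\sigma.$$
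Apply Lemma 5 with $\theta=0$ to the decreasing step profile with values $\sqrt{p_\sigma/q_\sigma}$ on intervals of length $q_\sigma$. Since $r_\sigma^2\ge p_\sigma q_\sigma$, we get $\mathcal G_\rho^2\le\frac43\gamma_\rho T(D_\rho)$.

The definitions give $B/n=\sum Q_\rho\mathcal G_\rho$ and $\sum Q_\rho D_\rho\le d/n$. Moreover,
$$C^2=\Big(\sum\sqrt{P_\rho Q_\rho(1-\gamma_\rho)}\Big)^2\le1-\sum Q_\rho\gamma_\rho.$$
Cauchy–Schwarz and Jensen now give $(B/n)^2\le\frac43(1-C^2)\,T(d/n)$, which is the claim.

### 4.4 The upper bound

The first two terms of (C) are in (2). For the third, let $G$ attain $b$ and put $f_\rho=\mu_\rho^{-1}\sum_\sigma w_\sigma G^\rho_\sigma$.

At a ridge $\rho$, let $p_+,p_0,p_-$ be the weight fractions of cells with $G^\rho_\sigma=1,0,-1$. Put
$$K_\rho=p_0(1-p_0)+2p_+p_-,\qquad V_\rho=p_0(1-p_0)+4p_+p_-.$$
Then $\sum\mu_\rho K_\rho=b\|G\|^2$, and $V_\rho$ is the variance of $G^\rho_\sigma$ at $\rho$. Hence
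$$\|f\|^2=n\|G\|^2-\sum\mu_\rho V_\rho\ge(n-2b)\|G\|^2.$$

Let $e_{\sigma\rho}=G_\sigma-f^\sigma_\rho$. By (1),
$$\mathcal E:=(1-\operatorname{Ray}f)\|f\|^2=\sum_\sigma w_\sigma\Big[\sum_\rho e_{\sigma\rho}^2-\frac1n\Big(\sum_\rho e_{\sigma\rho}\Big)^2\Big].$$
If $G_\sigma\ne0$, the numbers $e_{\sigma\rho}$ have a common sign, because $|f|\le1$. The bracket is then at most $\frac kn\sum_\rho e_{\sigma\rho}^2$. If $G_\sigma=0$, it is at most $\frac kn\sum_\rho e_{\sigma\rho}^2+\frac1n\sum_\rho f_\rho^2$. Since $f_\rho^2\le1-p_0$,
$$\mathcal E\le\sum_\rho\mu_\rho\Big(\frac knV_\rho+\frac1np_0(1-p_0)\Big)\le\frac{2k}n\sum_\rho\mu_\rho K_\rho=\frac{2kb}n\|G\|^2.$$
Dividing by $\|f\|^2$ gives (C).

In the unsigned case $G$ is an indicator, $V_\rho=K_\rho$, and the $e_{\sigma\rho}$ have a common sign in every cell. So $\mathcal E\le\frac{kb}n\|G\|^2$. Subtracting the mean of $f$ leaves $\mathcal E$ unchanged and leaves squared norm at least $(n/2-b)\|G\|^2$. The same bound follows. ∎

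## 5. Building extremal complexes

A *template* consists of:

- a finite set of *types* $\tau$;
- a positive probability vector $\pi$ on the set $\mathcal L$ of *labels* $\ell=(\tau,i)$, where $1\le i\le n$;
- an antisymmetric matrix $\Omega$ indexed by $\mathcal L$, with entries in $[-1,1]$.

Put $u=\Omega\pi$, so that $|u_\ell|\le1$. Define
$$\alpha=\sum_{\tau,i}c_i\pi_{\tau i},\qquad\beta_\tau=\sum_iu_{\tau i},\qquad\beta=\min_\tau\beta_\tau,\qquad\Lambda=\frac1n\sum_\tau\Big(\sum_i\sqrt{\pi_{\tau i}}\Big)^2.$$

**Proposition 7.** For every template and every $\varepsilon>0$, there is a complex with $\gamma,\underline\gamma\le1-\Lambda+\varepsilon$ and
$$h^\uparrow\ge\min\{\alpha,\tfrac k2\}-\varepsilon,\quad h^\downarrow\ge\min\{\beta,\tfrac k2\}-\varepsilon,\quad\underline h^\uparrow\ge\min\{\alpha,\tfrac12\}-\varepsilon,\quad\underline h^\downarrow\ge\min\{\beta,\tfrac12\}-\varepsilon.$$

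*Proof.* By continuity, assume that $\pi$ is rational.

**Step 1: a lattice hypergraph.** For $\mathbf v\in\mathbb Z^{\mathcal L}$ put $W(\mathbf v)=\prod_\ell\pi_\ell^{\mathbf v_\ell}$. For each $\mathbf v$ and $\tau$, create a hyperedge $(\mathbf v,\tau)$ of weight $W(\mathbf v)$ with vertices $\mathbf v-\mathbf e_{\tau i}$, $1\le i\le n$. Its $i$-th incidence gets the label $(\tau,i)$.

A vertex $\mathbf v$ has one incidence with each label $\ell$, of weight $W(\mathbf v)\pi_\ell$. So its degree is $W(\mathbf v)$ and its labels have distribution $\pi$. Colour $\mathbf v$ by $\sum_{\tau,i}i\,\mathbf v_{\tau i}\bmod n$. Every hyperedge then has one vertex of each colour.

Call the vertices in $\{1,\dots,M\}^{\mathcal L}$ *interior*, and keep only the hyperedges that contain an interior vertex. Let $f=W^{-1/2}$ on the interior and $f=0$ elsewhere. Then $\|f\|^2=M^{|\mathcal L|}$. Each $\mathbf v\in\{2,\dots,M\}^{\mathcal L}$ contributes $n\Lambda$ to the first numerator in (1). So for $M$ large, $\operatorname{Ray}(f)\ge\Lambda-\varepsilon/2$.

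Scale the weights to integers and replace them by multiplicities. Let $E$ be the resulting finite set of hyperedge copies.

**Step 2: a simplicial model.** We use a coset complex. The device that enforces the intersection property resembles mixing of abstract polytopes [11].

For each colour $j\in[n]$, choose a permutation $\psi_j$ of $E$ whose cycles are the sets of hyperedges sharing their vertex of colour $j$. Inside $\prod_{K\subseteq[n]}\operatorname{Sym}(E)$, let $\phi_j$ have $K$-coordinate $\psi_j$ if $j\in K$, and the identity otherwise. Put $\Gamma_K=\langle\phi_j:j\in K\rangle$ and $\Gamma=\Gamma_{[n]}$.

The homomorphism $r_K$ defined by $(r_K\varphi)_{K'}=\varphi_{K\cap K'}$ fixes $\phi_j$ for $j\in K$ and kills the other generators. So it retracts $\Gamma$ onto $\Gamma_K$. Since $r_Kr_{K'}=r_{K\cap K'}$, we obtain
$$\Gamma_K\cap\Gamma_{K'}=\Gamma_{K\cap K'}.\tag{8}$$

Let $Y$ have a cell for each $(e,\varphi)\in E\times\Gamma$, with vertices $(e,j,\Gamma_{[n]\setminus\{j\}}\varphi)$ for $j\in[n]$. By (8), these cells are distinct. Also by (8), the cells containing the ridge of $(e,\varphi)$ that omits vertex $j$ are exactly the cells $(e,\phi_j^m\varphi)$.

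Map $(e,\varphi)$ to the hyperedge $\varphi_{[n]}(e)$. Map its ridge omitting vertex $j$ to that hyperedge's vertex of colour $j$. Every element of $E$ has $|\Gamma|$ preimages, and the cells at a ridge map evenly onto the hyperedges at its image.

Pull back the labels, the function $f$ and the notion of interior. Orient the cells by the order of $j$. The ridges can then be oriented so that all incidence signs are $+1$. Thus $\operatorname{Ray}(f)$ is unchanged, and **the labels at each interior ridge have distribution $\pi$**.

Every cell of $Y$ has an interior ridge. Every interior ridge is connected to a non-interior one, by lifting the moves $\mathbf v\mapsto\mathbf v+\mathbf e_{\tau1}-\mathbf e_{\tau2}$.

**Step 3: completion.** Enlarge the vertex set of $Y$ to size $N$. Add as *new* cells all $n$-sets that contain no interior ridge, and call the result $X$. We let $N\to\infty$ with $Y$ fixed.

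Call the non-interior $k$-sets *outer* ridges. An interior ridge excludes at most one $n$-set through a given outer ridge. Hence every outer ridge lies in $N-O(1)$ new cells.

The cells at interior ridges have not changed, so $\gamma\le1-\Lambda+\varepsilon/2$. Subtracting the mean of $f$ changes $\|f\|^2$ by $o(1)$, so $\underline\gamma\le1-\Lambda+\varepsilon$ for large $N$.

We use two standard facts about the incidence matrices between all $k$-sets and all $n$-sets of an $N$-set.

- The signed matrix has squared norm $N$.
- The unsigned matrix has squared singular values $(n-j)(N-k-j)$, $0\le j\le k$. The largest is simple and has constant singular vectors. The next is smaller by $N$.

*The up constants.* Suppose first that $g$ is supported on interior ridges. In a cell of $Y$, number the ridges by their labels. That cell contributes at least $\sum_{i<j}(|g_i|-|g_j|)=\sum_i c_i|g_i|$ to $\operatorname{Up}(g)$. Summing over cells gives
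$$\operatorname{Up}(g)\ge\alpha\|g\|^2.\tag{9}$$
This also holds in the unsigned version.

Otherwise $g$ is nonzero on $J\ge1$ outer ridges, and $\|g\|^2\le(N+O(1))J$. Let $g'$ be its outer part. Up to an error $O(J)$, the new cells contribute the value of $\operatorname{Up}(g')$ in the complete complex.

Since $|y|\ge y^2/2$ for $|y|\le2$, that value is at least $\frac12(n(N-k)-N)J$. So the ratio is at least $k/2-o(1)$. In the unsigned case $|y|=y^2$, and the value is at least $NJ\big(1-J/\binom Nk\big)$. The volume constraint gives $J/\binom Nk\le\frac12+o(1)$, so the ratio is at least $\frac12-o(1)$.

Every component of $X$ contains an outer ridge, so the last estimate also shows that $X$ is connected.

*The down constants.* Let $G$ have $J$ nonzero cells, of which $j_\rho$ contain $\rho$.

Suppose $J\le\sqrt N$. An outer ridge contributes at least $j_\rho(1-j_\rho/\mu_\rho)=(1-o(1))j_\rho$ to $\operatorname{Dn}(G)$. At an interior ridge use
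$$|G^\rho_\sigma-G^\rho_{\sigma'}|\ge\Omega_{\ell\ell'}\big(|G_\sigma|-|G_{\sigma'}|\big),$$
where $\ell,\ell'$ are the labels of the two incidences. That ridge therefore contributes at least $\sum_{\sigma\supset\rho}u_{\ell(\rho,\sigma)}|G_\sigma|$.

Regroup these contributions by cells. Since $u_\ell\le1$, each nonzero cell of $Y$ collects at least $\beta-o(1)$. Each nonzero new cell collects $n-o(1)$. This argument covers both versions.

Suppose $J>\sqrt N$, and put $s_\rho=\sum_\sigma G^\rho_\sigma$. An outer ridge contributes at least $\frac12(j_\rho-s_\rho^2/\mu_\rho)$. Summed over outer ridges, $\sum j_\rho=nJ-O(1)$ and $\sum s_\rho^2\le NJ$. So the ratio is at least $k/2-o(1)$.

In the unsigned case the contribution is $j_\rho-j_\rho^2/\mu_\rho$, and
$$\sum j_\rho^2\le kNJ+NJ^2\Big/\binom Nn\le(k+\tfrac12)NJ.$$
So the ratio is at least $\frac12-o(1)$. ∎

## 6. Proof of Theorem 2

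We use the following theorem of Wang and Wang [12].

> **Joint mixability.** Suppose that $n$ distributions have nonincreasing densities on their supports $[0,l_i]$, and means $\bar m_i$. They admit a coupling with constant sum if and only if $\max_i l_i\le\sum_i\bar m_i\le\sum_i l_i-\max_i l_i$.

Since $\bar m_i\le l_i/2$, only the left inequality needs checking.

Take $\theta,s,x$ from Lemma 6. By Proposition 7, it suffices to find templates with $\Lambda\ge(\int x)^2$, with $\beta\ge b-\varepsilon/2$, and, if $a>0$, with $\alpha\ge a$.

**Case 1.** Use one type, with $\pi_i=\int_{I_i}x^2$ and $\Omega_{il}=\operatorname{sgn}(i-l)$. Since $\sum_i\operatorname{sgn}(i-l)=c_l$, we get $\beta=\alpha=a(x)\ge a\ge b$. Cauchy–Schwarz gives $\Lambda\ge(\int x)^2$.

This template also works in Case 3 when $\theta=0$. There $x$ is constant on each $I_i$, so $a(x)=b(x)\ge b$.

**Templates from couplings.** Let $t_1,\dots,t_n$ be random variables whose laws average to Lebesgue measure on $(0,1]$. Put
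$$\Sigma=\sum_i(2L(t_i)-1),\qquad\text{so that }\ \mathbb E\Sigma=b(x)\text{ by (3)}.$$
Divide $(0,1]$ into $M$ equal bins, with $n\mid M$. The types are the $n$-tuples of bins that $(t_1,\dots,t_n)$ hits with positive probability. Set
$$\pi_{\tau i}=\tfrac1n\,\mathbb E\big[x(t_i)^2\mathbf 1_\tau\big].$$
Order the labels $(\tau,i)$ from left to right by the $i$-th bin of $\tau$, breaking ties arbitrarily. Put $\Omega_{\ell\ell'}=1$ when $\ell'$ precedes $\ell$, and extend antisymmetrically.

The labels belonging to a bin have total mass equal to the integral of $x^2$ over that bin. So on the event $\tau$ we have $u_{\tau i}=2L(t_i)-1+O(1/M)$, and hence
$$\beta_\tau=\Sigma+O(1/M).\tag{10}$$
Two applications of Cauchy–Schwarz give
$$\sqrt\Lambda\ge\sum_{\tau,i}\sqrt{\Pr(\tau)\,\pi_{\tau i}/n}\ge\frac1n\sum_i\mathbb E\,x(t_i)=\int x.$$
If $t_i\in I_i$ for every $i$, then also $\alpha=a(x)$. It remains to choose the coupling so that $\Sigma$ is constant.

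**Case 2.** The profile $x$ decreases strictly from each $I_i$ to the next, so $a(x)>0=a$. Lemma 6 then forces $\theta=1$ and $b(x)=b$.

Let each $t_i$ be uniform on $(0,1]$. Since $L$ is concave, $1-L(t_i)$ has a nonincreasing density on $[0,1]$. The means of these variables sum to $(n-b)/2$. This is at least $1$, because $b\le k/2\le k-1$. Joint mixability makes $\Sigma$ constant.

**Case 3, with $\theta>0$.** The right side of (4) is strictly decreasing for $s>k$, and equals $\kappa_k$ at $s=k+10$. Hence $y:=s-k\ge10$. Put $y_i=s-c_i=y+2(i-1)$.

Let $t_i$ be uniform on $I_i$. The variables $L(i/n)-L(t_i)$ have nonincreasing densities. Integrating $x^2$ shows that, up to a common positive factor, they equal
$$\frac1\theta\Big(\frac1{s-z_\theta(t_i)}-\frac1{y_i+\theta}\Big).$$
In this normalization the support lengths and the means satisfy
$$l_i=\frac2{y_i^2-\theta^2}\le\frac2{y^2-1},\qquad\bar m_i\ge\frac1\theta\Big(\frac1{y_i}-\frac1{y_i+\theta}\Big)\ge\frac1{y_i(y_i+1)},$$
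where the bound on $\bar m_i$ uses Jensen's inequality. Since $n\ge3$, it is enough that
$$\sum_{j=0}^2\frac{y-1}{y+2j}\cdot\frac{y+1}{y+2j+1}\ge2.$$
Each factor is nondecreasing in $y$. At $y=10$ the sum is $\frac9{10}+\frac{99}{156}+\frac{99}{210}>2$. Joint mixability again makes $\Sigma$ constant.

**The case $k=1$.** Let $\eta=\max\{a,b\}$ be small. By (4), $s\ge1/\eta$. So $x=1+O(\eta)$ and $L(t)=t+O(\eta)$.

Take $t_1$ uniform on $I_1$, $t_2=1-t_1$, and $M\ge\eta^{-2}$. Then $\Sigma=O(\eta)$. By (10),
$$\Delta:=\max_{\tau,\tau'}|\beta_\tau-\beta_{\tau'}|=O(\eta),\qquad\bar\beta:=\sum_{\tau,i}\pi_{\tau i}\beta_\tau=b(x)+O(\eta^2).$$
For $\ell=(\tau,i)$ and $\ell'=(\tau',i')$, replace $\Omega_{\ell\ell'}$ by $(2\Omega_{\ell\ell'}-\beta_\tau+\beta_{\tau'})/(2+\Delta)$. The result is a template with the same $\alpha$ and $\Lambda$. All its type sums equal $2\bar\beta/(2+\Delta)\ge b-O(\eta^2)$.

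In every case, the unsigned statements follow from the last two bounds of Proposition 7. ∎

## 7. Proofs of Theorem 3 and Corollary 4

### A planted random complex

Let $\mathcal A$ be $\{\pm1\}$ or $\{0,\pm1\}$. Let $\nu$ be a probability law on $\mathcal A^n$ that is invariant under permutations and under global negation. Write $\nu_1,\nu_2$ for its one- and two-coordinate marginals, and assume $\nu_1>0$. Suppose that the stochastic matrix
$$\mathcal K(y,y')=\nu_2(-y,y')/\nu_1(y)$$
has $1$ as a simple eigenvalue, and has smallest eigenvalue $-\eta\le0$.

Give the oriented $k$-subsets $\rho$ of $[N]$ independent uniform values $g_\rho\in\mathcal A$. Then keep each $n$-set $\sigma$ independently with probability $\nu\big((g^\sigma_\rho)_{\rho\subset\sigma}\big)$.

For an ordered $(k-1)$-set $\omega$ and a function $f$ on oriented ridges, put $f_\omega(v)=f([v,\omega])$. Let $A_\omega$ be the adjacency matrix of the link graph of $\omega$.

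Given $g_\omega$, the edges $uv$ of this link are independent, with probabilities $|\mathcal A|^{2-n}\nu_2(-g_\omega(u),g_\omega(v))$. Independence holds because the other ridges of $\omega\cup\{u,v\}$ contain both $u$ and $v$.

Apply Hoeffding's inequality, a $\frac14$-net of the unit sphere, and a union bound over $\omega$. With probability $1-o(1)$, every link has the following properties:

- each value of $g_\omega$ is taken $(1/|\mathcal A|+o(1))N$ times;
- all degrees are within $N^{3/4}$ of their conditional means;
- $\|A_\omega-\mathbb E(A_\omega\mid g_\omega)\|\le N^{3/4}$.

Fix such an outcome. The normalized spectrum of every link is within $o(1)$ of the spectrum of $\mathcal K$, padded with zeros. In particular every $k$-set is a ridge and all these links are connected, so the complex is connected.

A pair of ridges in a cell is an edge of exactly one link. So the pairs $(g^\sigma_\rho,g^\sigma_{\rho'})$, taken up to global sign, have empirical law $\nu_2+o(1)$. The same observation gives Garland's localization [13]:
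$$\sum_\sigma\Big(\sum_\rho f^\sigma_\rho\Big)^2=\|f\|^2-\sum_\omega f_\omega^{\mathsf T}A_\omega f_\omega\le(1+k\eta+o(1))\|f\|^2.$$
Here we used that each ridge contains $k$ sets $\omega$. Therefore
$$\gamma\ge k(1-\eta)/n-o(1).\tag{11}$$

### Proof of Theorem 3

For the first claim, take $\mathcal A=\{\pm1\}$ and $\eta=1-2a/k$. Let $\nu$ choose a uniformly random constant vector with probability $\eta$, and a uniformly random vector otherwise. The eigenvalues of $\mathcal K$ are $1$ and $-\eta$.

Testing with $g$ gives $h^\uparrow\le k(1-\eta)/2+o(1)=a+o(1)$, and (11) gives $\gamma\ge2a/n-o(1)$. By (C), both are asymptotic equalities.

For the second claim, take $\mathcal A=\{0,\pm1\}$. Let $\nu$ choose $\pm(1,\dots,1)$ uniformly and then, with probability $2b$, set one uniformly random coordinate to zero.

Put $r=2b/(n-2b)$, so that $r\le\frac12$. The chain $\mathcal K$ moves from $\pm1$ to $0$ with probability $r$, and to $\mp1$ otherwise. From $0$ it moves to $\pm1$ with equal probability. Its eigenvalues are $1,-r,-(1-r)$. So (11) gives
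$$\gamma\ge\frac{kr}n-o(1)=\frac{2kb}{n(n-2b)}-o(1).$$
Let $G_\sigma$ be the common nonzero value of the $g^\sigma_\rho$. Only ridges with $g_\rho=0$ contribute to $\operatorname{Dn}(G)$, each at most $\mu_\rho/2$. Their total degree is $(2b+o(1))|S|$. Hence $h^\downarrow\le b+o(1)$, and (C) again forces asymptotic equality. ∎

### Proof of Corollary 4

Theorem 1 and the bound $h^\uparrow\le k/2$ give one inclusion.

The function $\Psi_k(\cdot,0)$ is a supremum of nondecreasing affine functions. It vanishes at $0$ and is at most $1$ at $k$. So it is continuous on $[0,k]$, and $\Psi_k(a,0)\le a/k\le2a/n$ there. Taking $\theta=0$ and $s\downarrow k$ shows that $\Psi_k(k,0)\ge k/n$.

It therefore suffices to approximate a point $(a,\gamma_0)$ of the region with $0<a<k/2$. Since $\gamma_0<k/n$, we can choose $a'\in[a,k)$ with $\Psi_k(a',0)=\gamma_0$.

Apply the construction of Proposition 7 to the one-type template for $(a',0)$. For any $\varepsilon>0$ this gives a complex $X_1$ with $h^\uparrow\ge a-\varepsilon$ and $\gamma\le\gamma_0+\varepsilon$. For large $N$ it also has $\gamma\ge\gamma_0-\varepsilon$, for three reasons:

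- Functions supported on interior ridges have $\operatorname{Ray}\le1-\gamma_0$. This follows from §4.1, using (9) in (6).
- Functions supported on outer ridges have $\operatorname{Ray}\le1/n+o(1)<1-\gamma_0$.
- The normalized Laplacian has $O(1)$ nonzero entries between interior and outer ridges, each of size $O(N^{-1/2})$.

Now take a much larger complex $X_2$ from Theorem 3, with $(h^\uparrow,\gamma)$ close to $(a,2a/n)$. Identify one ridge of $X_2$ with an outer ridge of $X_1$.

The numerators and denominators defining $h^\uparrow$ and $\gamma$ are sums over cells. So each quantity for the union is at least the smaller of its values on $X_1$ and $X_2$.

The interior test function of $X_1$ extends by zero and still gives $\gamma\le\gamma_0+\varepsilon$. The planted function $g$ of $X_2$ also extends by zero, changing only boundedly many terms, and gives $h^\uparrow\le a+o(1)$. These unions approach $(a,\gamma_0)$. ∎
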